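\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}

\title{On the Radius of Trees Supported by Sets of Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of $n$ lines supports a tree on $n$ vertices if, for every bijection between the vertices and the lines, the tree has a crossing-free straight-line drawing with each vertex on its own line. Fulek and Neuwirth proved that no large set of lines supports all trees, using a tree of large unspecified depth. We determine the exact depth at which this happens. Every tree of radius at most four is supported by every set of pairwise non-parallel lines, while for every large $n$ there is a tree of radius five that is supported by no set of $n$ lines. We also show that on every set of $n$ lines some labelled tree of radius five requires $\Omega(n^{6/5})$ crossings.
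\end{abstract}

\section{Introduction}

In a \emph{drawing} of a graph the vertices are distinct points of the plane and the edges are straight-line segments. A drawing is an \emph{embedding} if no edge meets the rest of the graph except at its ends. Let $\cL$ be a set of lines and let $\iota$ be an injection from the vertex set to $\cL$. A drawing \emph{respects} $\iota$ if every vertex $v$ lies on $\iota(v)$. A set $\cL$ of $n$ lines \emph{supports} a graph on $n$ vertices if every bijection $\iota$ is respected by some embedding. It is \emph{universal} for a class of graphs if it supports all members of the class with $n$ vertices.

The trees supported by parallel lines were characterized by Estrella-Balderrama, Fowler and Kobourov~\cite{EFK}. Dujmovi\'c et al.~\cite{DEK} initiated the study of general line sets, and showed that pairwise intersecting lines support more graphs than parallel lines do. In particular they support all lobsters, that is, all trees having a path within distance two of every vertex. Dujmovi\'c and Langerman~\cite{DL} proved that no large set of lines is universal for planar graphs. Fulek and Neuwirth~\cite{FN} strengthened this to trees, and theirs is the strongest negative result that we know of. Their counterexample is essentially a complete tree whose arity and depth are large unspecified constants.

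It is natural to ask how shallow a counterexample can be. For the related problem of embedding a tree simultaneously with a path, Angelini et al.~\cite{AGKN} gave a positive answer for depth two and a negative one for depth four. For line sets we find the exact threshold. Our main result is the following strengthening of the theorem of~\cite{FN}.

\begin{theorem}
\label{thm:main}
There are a tree $T_0$ of radius five and a constant $n_0$ such that no tree on $n\ge n_0$ vertices that contains $T_0$ is supported by any set of $n$ lines. In particular, no set of $n\ge n_0$ lines is universal for trees of radius five.
\end{theorem}

The radius cannot be lowered, since the result on lobsters extends from distance two to distance four.

\begin{theorem}
\label{thm:positive}
Let $T$ be a tree on $n$ vertices having a path within distance four of every vertex. Then every set of $n$ pairwise non-parallel lines supports $T$.
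\end{theorem}

Thus, for large $n$, a set of $n$ lines universal for trees of radius at most $r$ exists if and only if $r\le4$. One universal for trees of diameter at most $d$ exists if and only if $d\le 9$.

Fulek and Neuwirth also proposed to study the number of crossings that a bijection can force. Taking disjoint copies of a counterexample gives a linear lower bound. Our proof gives more.

\begin{theorem}
\label{thm:crossings}
For every large $n$ there is a tree on $n$ vertices and of radius five with the following property. For every set of $n$ lines there is a bijection $\iota$ such that every drawing respecting $\iota$ has $\Omega(n^{6/5})$ intersecting pairs of non-adjacent edges.
\end{theorem}

The proof of Theorem~\ref{thm:main} is self-contained, but several ideas come from~\cite{FN}: colouring the lines of a cup by slope, confining subtrees to a tube divided by doors, and using the law of sines against edges that wind around the arrangement. What keeps the depth down is that we find almost complete lines among the edges within three levels of the tree, and turn them into barriers that can be passed in only one direction.

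Section 2 selects a convenient subset of the lines and proves the geometric lemmas. Section 3 proves Theorems~\ref{thm:main} and~\ref{thm:crossings}, and Section 4 proves Theorem~\ref{thm:positive}. Section 5 lists some remaining questions.

\section{Preliminaries}

The \emph{dual point} of the line $y=sx+t$ is $(s,t)$. Lines listed by increasing slope form a \emph{cup} if their dual points form a strictly concave chain. By concavity, the lines of a cup that pass above a given point are consecutive. Also, each line of a cup is met by the others, from left to right, in the order of their slopes.

The growth condition in the next lemma goes back to Bukh and Matou\v{s}ek~\cite{BM}. We include the short proof.

\begin{lemma}
\label{lem:cup}
For every $m$ there is $n$ such that any $n$ lines, no two parallel and no three concurrent, contain $m$ lines that after a linear transformation of the plane form a cup with slopes $\sigma_1\ge2$ and $\sigma_{i+1}\ge\sigma_i^2$.
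\end{lemma}

\begin{proof}
By Ramsey's theorem, a large set of reals contains a long sequence $z_1<\dots<z_p$ in which $z_k-z_j\ge z_j-z_i$ holds either for all $i<j<k$ or for none. In the first case the numbers $z_i-z_1$, $i>1$, at least double at each step. In the second case the numbers $z_p-z_i$, $i<p$, do so when read backwards. Hence some map $z\mapsto\pm z+c$ turns a large subset into a positive doubling sequence.

Apply this to the slopes, and then to the logarithms of the resulting slopes. The maps $s\mapsto\pm s+c$ and $s\mapsto e^cs^{\pm1}$ are induced by linear transformations. After dropping the first line we have the growth condition, and it is inherited by subsequences. By the Erd\H{o}s--Szekeres theorem~\cite{ES}, $m$ of the dual points form a concave or a convex chain. A half-turn of the plane preserves slopes and exchanges the two cases.
\end{proof}

\paragraph{Fences}
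Put $K=155000$ and let $G$ be a positive integer. Fix a cup as in Lemma~\ref{lem:cup} with $(K+2)(G+1)+1$ lines, and let $q_0,\dots,q_{K+2}$ be every $(G+1)$-st of its dual points. For $1\le k\le K$, the $G$ lines between $q_k$ and $q_{k+1}$ get \emph{colour} $k$.

Through each $q_k$ draw a line having the rest of the chain strictly below it. The lines through $q_k$ and $q_{k+1}$ meet in a point, which is dual to a line $f_k$. We call $f_0,\dots,f_{K+1}$ the \emph{fences}. They form a cup. The dual point of a line of colour $k$ lies inside the triangle of the dual points of $f_{k-1},f_k,f_{k+1}$, so this line is a strict convex combination of these three fences.

For a point $p$ on no fence, let $I(p)$ be the set of those $k$ for which $f_k$ passes above $p$. It is an interval, and a segment $pp'$ crosses exactly the fences indexed by $I(p)\triangle I(p')$. We say that $p$ is \emph{mixed} for $k$ if $I(p)$ contains some but not all of $k-1,k,k+1$. A point on a line of colour $k$ is mixed for $k$, and no point is mixed for more than four colours.

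The \emph{major fences} are $\mu_j=f_{1000(j+1)}$ for $0\le j\le153$. Their slopes satisfy $s_0\ge2$ and $s_{j+1}\ge s_j^{200}$. For $1\le j\le153$, \emph{gap} $j$ is the set of directions with slopes in $[s_{j-1},s_j]$. A colour $k$ is \emph{central} in gap $j$ if $1000j+100\le k\le1000j+900$. Let $R_j$ be the set of points above $\mu_0,\dots,\mu_{j-1}$ and below $\mu_j,\dots,\mu_{153}$, and let $L_j$ be defined with ``above'' and ``below'' exchanged. These are opposite unbounded cells of the arrangement of major fences.

\begin{lemma}
\label{lem:cells}
\begin{enumerate}[(i)]
\item A segment from $L_i$ to $R_j$ has slope strictly between $s_{\min(i,j)-1}$ and $s_{\max(i,j)}$. If $i=j$, the rest of its supporting line lies in $L_j\cup R_j$.
\item A segment from $R_j$ to $R_{j+1}$ crosses no major fence except $\mu_j$, and it crosses $\mu_j$ to the right of all points where $\mu_j$ meets another major fence. The same holds for $L_j,L_{j+1}$, with ``left'' in place of ``right''.
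\end{enumerate}
\end{lemma}

\begin{proof}
The point $\mu_0\cap\mu_{153}$ has $L_i$ to its left and $R_j$ to its right. Going from $L_i$ to $R_j$ we cross $\mu_{\min(i,j)-1}$ upwards and $\mu_{\max(i,j)}$ downwards, which gives the slopes. If $i=j$, the segment crosses every major fence, so its extensions cross none. In (ii) the crossing point is above all $\mu_i$ with $i<j$ and below all $\mu_i$ with $i>j$, or the reverse.
\end{proof}

\paragraph{Distances}
Put $\eta=s_{150}^{-3}<1/100$. All gaps lie between the directions $\pi/3$ and $\pi/2$. By the growth of the slopes, the angular width of each of the gaps $1,\dots,151$ has sine at least $\eta$, whereas gap $152$ has width at most $\eta^{50}$. Call two lines with slopes in $[s_0,s_{153}]$ \emph{separated} if one of the gaps $1,\dots,151$ lies between their directions. The law of sines gives:
\begin{equation}
\label{eq:fat}
\text{in a triangle with pairwise separated sides, any two sides have ratio at most $1/\eta$.}
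\end{equation}

Let $O=\mu_0\cap\mu_1$. We write $|p|$ for the distance of a point $p$ from $O$, and $\|e\|$ for the distance from $O$ to the line supporting $e$. If two separated lines $\ell,\ell'$ meet in $p$, then
\begin{equation}
\label{eq:meet}
\max(\|\ell\|,\|\ell'\|)\le|p|\le(\|\ell\|+\|\ell'\|)/\eta .
\end{equation}

Let $\delta=|\mu_0\cap\mu_{150}|$. All fences from $\mu_1$ to $\mu_{150}$, and hence all their convex combinations, meet $\mu_0$ within distance $\delta$ of $O$. For $2\le j\le150$, say that a point is in \emph{sector} $j$ if it lies on a line $\ell$ with $\|\ell\|\le\delta$ and with direction in gap $j$. This applies to the points of $L_j\cup R_j$, and to the points of every line whose colour is central in gap $j$. Clearly,
\begin{equation}
\label{eq:sector}
\text{if $p$ is in sector $j$ and $|p|\ge\eta^{-10}\delta$, then the direction of $Op$ is within $2\eta^{10}$ of gap $j$.}
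\end{equation}

Put $X=\{10,20,\dots,140\}$ and $W=\{5,15,\dots,145\}$. A segment \emph{straddles} gap $\beta\in X$ if one of the following holds:
\begin{enumerate}[(a)]
\item it meets $L_j$ for all $1\le j<\beta$ and $R_j$ for all $\beta<j\le153$;
\item it meets $R_j$ for all $1\le j<\beta$ and $L_j$ for all $\beta<j\le153$.
\end{enumerate}
By Lemma~\ref{lem:cells}, its slope then lies between $s_{\beta-2}$ and $s_{\beta+1}$.

For $\mu\in\{\mu_{151},\mu_{152}\}$ and $0\le i\le150$, put $Z_i=\mu_i\cap\mu$ and $D=|Z_0Z_{150}|$. The points $Z_i$ appear along $\mu$ from left to right. By~\eqref{eq:fat} we have $\delta\le|OZ_0|\le|Z_0Z_1|/\eta$, and so
\begin{equation}
\label{eq:core}
\delta\le D/\eta\qquad\text{and}\qquad|Z_i|\le2D/\eta .
\end{equation}
Let $\tau(\mu)\ge1$ be the least $i$ with $|Z_iZ_{150}|<\eta^3D$. Call $\beta\in X$ \emph{clear} if $|\beta-\tau(\mu)|\ge3$ for both choices of $\mu$. All but at most two elements of $X$ are clear.

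\begin{lemma}
\label{lem:clear}
Let $\beta$ be clear, $\mu\in\{\mu_{151},\mu_{152}\}$ and $k\in\{\beta-3,\beta+2\}$. A segment $g$ that straddles gap $\beta$ crosses $\mu$ at a point $Q$ with $|QZ_k|\ge\eta^3D$.
\end{lemma}

\begin{proof}
In case (b), $Q$ is to the left of $Z_0$ by Lemma~\ref{lem:cells}. The point $\mu_0\cap\mu_{150}$ lies between $O$ and $Z_0$. Two applications of~\eqref{eq:fat} give $|QZ_k|\ge|Z_0Z_1|\ge\eta|OZ_0|\ge\eta^2D$.

In case (a), $Q$ is to the right of $Z_{150}$. Write $\tau=\tau(\mu)$. If $\tau\ge\beta+3$, then $|QZ_k|\ge|Z_kZ_{150}|\ge\eta^3D$. Otherwise $\tau\le\beta-3$, and $g$ crosses $\mu_\tau$ at a point $P$ to the left of $\mu_0\cap\mu_\tau$. By~\eqref{eq:fat}, $|PZ_\tau|\ge\eta|Z_0Z_\tau|\ge\eta D/2$, and then $|QZ_\tau|\ge\eta^2D/2$. Hence $|QZ_k|\ge|QZ_\tau|-|Z_\tau Z_{150}|\ge\eta^3D$.
\end{proof}

The last lemma describes the barriers that we shall find in a drawing. A \emph{ring} is an annulus $\{p: r_1\le|p|\le r_2\}$ with $r_1\ge\eta^{-10}\delta$, together with segments $e_j$, $j\in W$, such that $e_j$ joins $L_j$ to $R_j$ and
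\[
\eta^{-10}r_1\le\|e_j\|\le\eta^{10}r_2 .
\]
Its \emph{signature} is $(\epsilon_j)_{j\in W}$, where $\epsilon_j=1$ if the line of $e_j$ passes above $O$, and $\epsilon_j=-1$ otherwise. A signature \emph{admits} $\xi\in X$ if $\epsilon_j\sgn(\xi-j)$ does not depend on $j$. In that case its only change of sign is between $\xi-5$ and $\xi+5$. So a signature admits at most one $\xi$.

\begin{lemma}
\label{lem:ring}
Suppose that a segment $uu'$ avoids all the segments $e_j$ of a ring, that $|u'|<r_1$ and $|u|>r_2$, and that $u$ is in sector $\xi\in X$. Then the signature of the ring admits $\xi$.
\end{lemma}

\begin{proof}
Fix $j\in W$ and let $\ell$ be the line of $e_j$. Suppose that $uu'$ meets $\ell$ in a point $p$. Then $p\in L_j\cup R_j$ by Lemma~\ref{lem:cells}, and $|p|\ge\eta^{-10}r_1$. By~\eqref{eq:sector}, the direction of $Op$ is within $2\eta^{10}$ of gap $j$. But $p$ is within distance $|u'|\le\eta^{10}|p|$ of the line $Ou$, so this direction is also within $4\eta^{10}$ of gap $\xi$. This is impossible, as the two gaps are at least $\eta$ apart.

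Hence $u$ is on the same side of $\ell$ as $u'$, and so on the same side as $O$. The line $Ou$ meets $\ell$ within distance $2\|\ell\|/\eta<|u|$ of $O$. It follows that the ray from $O$ through $u$ misses $\ell$. Let $\sigma=1$ if this ray points to the right, and $\sigma=-1$ if it points to the left. Comparing slopes, we get $\epsilon_j\sgn(\xi-j)=-\sigma$.
\end{proof}

\section{Non-embeddability of a tree of radius five}

We prove a statement that also says which edges cross. Call two edges of a rooted tree \emph{remote} if they have no common end, neither lies on the path from the root to the other, and, in case they belong to different branches at the root, at least one of them has an end of depth at least four.

Let $N_0$ be a large absolute constant, fixed in Stage 1 below. Let $T_0$ be the rooted tree of depth five in which the vertices of depth $0,1,2,3,4$ have
\[
3,\qquad 5N_0,\qquad 5K^2,\qquad 5K^2,\qquad K
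\]
children, respectively. We denote the root by $\rho$, and vertices of depth $1,2,3,4$ by $a,b,c,d$.

\begin{theorem}
\label{thm:remote}
There is $n_0$ such that for every set $\cL$ of $n_0$ lines there is an injection $\iota:V(T_0)\to\cL$ with the following property: in every drawing respecting $\iota$, two remote edges intersect.
\end{theorem}

We first derive the two negative results from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:remote} to any $n_0$ of the lines, and extend $\iota$ arbitrarily to a bijection. A tree of radius five on $n$ vertices containing $T_0$ is obtained by adding leaves at $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossings}]
Let $m=\lfloor(n/5K)^{1/5}\rfloor$. Let $T$ be the rooted tree of depth five in which the vertices of depth $0,\dots,4$ have $m,m^2,m,m,K$ children. It has at most $n$ vertices, and we pad it with leaves at the root, which play no further role. Choose a random copy of $T_0$ in $T$ by starting at the root and selecting the children of each selected vertex uniformly at random.

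Call an injection $V(T_0)\to\cL$ \emph{bad} if it has the property in Theorem~\ref{thm:remote}. A uniformly random injection is bad with probability at least $1/n_0!$, because we may first choose $n_0$ random lines and then a random injection into them. By averaging, there is a bijection $\iota$ whose restriction to the random copy is bad with probability at least $1/n_0!$. Fix a drawing respecting $\iota$. With at least this probability, the copy contains an intersecting pair of remote edges.

On the other hand, a fixed pair of remote edges lies in the copy with probability $O(m^{-6})$. Indeed, the paths from the root to the two edges part at depth $0,1,2$ or $3$. Accordingly their union contains distinct vertices of depths
\[
(1,1,2,3,4),\qquad(1,2,2,3),\qquad(1,2,3,3,4)\qquad\text{or}\qquad(1,2,3,4,4).
\]
Given that its parent is selected, a vertex of depth $2$ is selected with probability $O(m^{-2})$, and one of depth $1$, $3$ or $4$ with probability $O(m^{-1})$. So there are $\Omega(m^6)=\Omega(n^{6/5})$ intersecting pairs.
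\end{proof}

The rest of this section is the proof of Theorem~\ref{thm:remote}.

\paragraph{Outline}
We group the vertices of depth two into fifteen blocks. In Stage 1 we show that many subtrees of a block run in parallel through one linear sequence of doors on the fences. In Stage 2 we use this to find, for every gap $j$, an edge from $L_j$ to $R_j$, and one further edge that ties these edges together. In Stage 3 the narrowness of gap $152$ forces the parallel subtrees to live at very different distances from $O$, so that each block contains many rings. In Stage 4 we see that the rings of some block have to be passed in two different sectors, which Lemma~\ref{lem:ring} forbids.

\bigskip

Put $G=|V(T_0)|$, and let $n_0$ be given by Lemma~\ref{lem:cup} for $(K+2)(G+1)+1$ lines. Suppose that $\cL$ is a counterexample. There are finitely many injections, and disjoint segments stay disjoint when their ends move slightly. So every small perturbation of $\cL$ is again a counterexample, and we may assume that no two lines are parallel and no three are concurrent. We select a cup and use the notation of Section 2.

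Choose five clear elements $\beta_1,\dots,\beta_5$ of $X$. Name the other nine elements $\gamma_1,\dots,\gamma_5$, $\xi(\rho)$, and $\xi(a)$ for the three children $a$ of $\rho$. Colour $T_0$ as follows.
\begin{itemize}
\item The root gets a colour central in gap $\xi(\rho)$, and each $a$ gets a colour central in gap $\xi(a)$.
\item The children of each $a$ are split into five \emph{blocks} of size $N_0$. All vertices of the $\ell$-th block get the same colour, central in gap $\beta_\ell$.
\item Every vertex of depth two or three gets $5K$ children of each colour, and every vertex of depth four gets one child of each colour.
\end{itemize}
Let $\iota$ map the vertices to distinct lines of their colours. Fix a drawing respecting $\iota$ in which remote edges are disjoint. By moving the vertices slightly along their lines, we may assume that no three vertices are collinear, no vertex is on a fence, no edge passes through a crossing of two fences, and no two edges cross on a fence.

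In the first three stages we consider one block. Let $a$ be its parent, and write $\beta=\beta_\ell$ and $\gamma=\gamma_\ell$ for its indices. Each vertex $b$ of the block, with its descendants and the edge $ab$, is a copy of one coloured tree $S$ in which $a$ is a leaf. In the drawing, two copies meet only in $a$. Their edges are the \emph{edges of the block}.

\paragraph{Stage 1}
Two copies have the same \emph{type} if corresponding vertices lie in the same cells of the arrangement of fences, corresponding edges cross the same fences in the same order, and corresponding crossings appear in the same order along each fence. The number of types is bounded by an absolute constant. For copies of one type, we regard the crossings with the fences as points of $S$ and call them \emph{marks}. The image of a point or an edge $p$ of $S$ in the $i$-th copy is denoted by $p^i$.

Put $N=10^8$. By the pigeonhole principle and Ramsey's theorem, we can fix $N_0$ so that there are $N$ copies of one type with the following property. For any marks $p,q$ on the same fence, possibly equal, the left-to-right order of $p^i$ and $q^{i'}$ depends only on the sign of $i-i'$. From now on we use only these copies.

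The sequence $p^1,\dots,p^N$ is monotone, and its convex hull, the \emph{span} of $p$, lies inside one side of a cell. Let $p\ne q$ be marks on the same fence. If $p^i<q^{i'}$ for all $i\ne i'$, then this also holds for $i=i'$, since otherwise $q^1<p^1<q^2<p^2<q^1$. So in this case, and in the symmetric one, the two spans are disjoint. In the remaining case we have $p^i<q^{i'}$ and $q^i<p^{i'}$ for all $i<i'$, or the same with all inequalities reversed. Then the spans meet, and both sequences run in the same direction.

Meeting of spans is an equivalence relation. Indeed, if the span of $q$ meets those of $p$ and $\tilde p$, then, say, $p^1<q^2<\tilde p^3$ and $\tilde p^1<q^2<p^3$. The union of the spans in an equivalence class is a segment, which we call a \emph{door}. The doors are pairwise disjoint, and
\begin{equation}
\label{eq:door}
\text{along each door, the marks of the copies appear in the order $1,\dots,N$ or its reverse.}
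\end{equation}

The marks cut $S$ into \emph{pieces}, each lying in one cell. The next lemma is a finite relative of Moore's theorem~\cite{M} that the plane contains only countably many disjoint triods.

\begin{lemma}
\label{lem:tube}
The doors can be numbered $1,2,\dots$ and the pieces can be given heights $0,1,\dots$ so that pieces of equal height lie in the same cell, the piece containing $a$ has height $0$, and every mark of door $z$ separates a piece of height $z-1$ from a piece of height $z$.
\end{lemma}

\begin{proof}
Consider a cell. Call two distinct doors on its boundary \emph{linked} if some piece in this cell touches both. Suppose that a door $A$ is linked to a door $B$ by a path $\pi$ within a piece. The ends of $\pi^2$ split the boundary of the cell, closed up at infinity if necessary, into two arcs. By~\eqref{eq:door}, the marks of the first and of the third copy on $A$ lie on different arcs. A path in the cell from one arc to the other has to meet $\pi^2$.

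If $A$ were linked to a door $C\ne B$ by a path $\omega$, then $C$ would lie on one of the arcs, and so $\omega^1$ or $\omega^3$ would meet $\pi^2$. If a piece in the cell contained a path $\omega$ from $a$ to $A$, then $\omega^1\cup\omega^3$ would meet $\pi^2$. Both are impossible, since different copies meet only in $a$, and $a$ is not on $\pi^2$.

Group the pieces of each cell into \emph{rooms}, by the equivalence relation generated by touching a common door. We have shown that a room touches at most two doors, and that the room of $a$ touches at most one. Each door is touched by exactly two rooms, one on either side. Thus the connected graph whose nodes are the rooms and whose edges are the doors is a path starting at the room of $a$. Number the rooms and the doors along this path.
\end{proof}

Let $h(v)$ be the height of the piece containing the vertex $v$. An edge crosses each fence at most once, so it never turns back through a door. Therefore \emph{an edge passes exactly the doors between the heights of its ends, and these doors lie on distinct fences}. We use the words ``higher'' and ``lower'' for heights. The set $I(\cdot)$ and the property of being mixed are the same throughout a room, and the same in all copies.

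\paragraph{Stage 2}
A child $u$ of a vertex $v$ is \emph{two-sided} if it has a child higher than both $u$ and $v$, and a child lower than both.

\begin{lemma}
\label{lem:twosided}
Every vertex $v$ of $S$ of depth two or three has, in each colour, a child that is not two-sided.
\end{lemma}

\begin{proof}
Suppose that $u_1,u_2,u_3$ are two-sided children of $v$ of the same height. Let $A$ and $B$ be the doors just below and just above the range of heights from $h(v)$ to $h(u_i)$. In the first copy, join $u_i$ to $v$, and join it to $A$ and to $B$ along the edges to its lower and its higher child. These nine segments are internally disjoint, and they meet $A\cup B$ only at the stated ends. Contracting $A$ and $B$ gives a planar drawing of $K_{3,3}$, a contradiction. The children of $v$ have at most $2K+5$ different heights, so at most $4K+10<5K$ of them are two-sided.
\end{proof}

\begin{lemma}
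\label{lem:long}
For every $1\le j\le153$ there are a child $c_j$ of $b$ and an edge $e_j=v_jw_j$ with the following properties. The vertex $v_j$ is $c_j$ or a child of $c_j$, and $w_j$ is a child of $v_j$. One of the cells $L_j,R_j$ contains $c_j$ and $v_j$, and the other contains $w_j$.
\end{lemma}

\begin{proof}
Let $h^-$ and $h^+$ be the least and the greatest height among $b$ and its children. The rooms from $h(b)$ to $h^+$ are traversed by a single edge. Hence any two of them with $|I|\le26$ are at most $52$ apart, and the same holds for the rooms from $h^-$ to $h(b)$. So at most $106$ of all these rooms have $|I|\le26$, and at most $10$ are within distance $4$ of $h^-$ or $h^+$. These rooms contain vertices of at most $4\cdot116$ colours, while $801$ colours are central in gap $j$. By Lemma~\ref{lem:twosided}, $b$ has a child $c$ that is not two-sided, has a colour $k$ central in gap $j$, and satisfies
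\[
|I(c)|\ge27,\qquad h^-+5\le h(c)\le h^+-5 .
\]
The rest of the argument is symmetric under reversing the heights, so assume $h(c)\ge h(b)$.

We first find a vertex $v$, equal to $c$ or to a child of $c$, such that $|h(v)-h(c)|\le4$ and
\begin{equation}
\label{eq:oneside}
\text{all children of $v$ have height at least $h(v)-4$, or all have height at most $h(v)+4$.}
\end{equation}
If $c$ has no child higher than itself, take $v=c$. Otherwise $c$ has no child lower than $b$. The edge from $b$ to its highest child passes the five doors following room $h(c)$. Let $I'$ be the interval of room $h(c)+5$. The sets $I(c)\setminus I'$ and $I'\setminus I(c)$ have five elements in total, and together they consist of at most two intervals. So one of them contains three consecutive indices $k'-1,k',k'+1$.

Neither room $h(c)$ nor room $h(c)+5$ is mixed for $k'$. The edge just mentioned crosses these three fences only once, so no room from $h(b)$ to $h(c)$ is mixed for $k'$. An edge from $c$ that reaches height $h(c)+5$ has crossed all three fences, so its other end is not mixed for $k'$ either. Hence every child of $c$ of colour $k'$ has height between $h(c)+1$ and $h(c)+4$. Let $v$ be one that is not two-sided. Then~\eqref{eq:oneside} holds.

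Suppose that the first alternative of~\eqref{eq:oneside} holds; the second is symmetric. Let $w$ be a highest child of $v$. If $v$ is not mixed for a colour $i$, then the edge to a child of colour $i$ crosses one of $f_{i-1},f_i,f_{i+1}$. This fence is crossed by $vw$, or it carries one of the four doors just below $v$. So $vw$ entirely misses at most $4+12$ triples of consecutive fences. The fences it misses form at most three intervals, and hence there are at most $16+6=22$ of them. As $|I(v)\triangle I(c)|\le4$, the sets $I(c)$ and $I(w)$ agree on at most $26$ indices.

If there were at least $27$ indices on each side of $I(c)$, then $I(w)$ would contain an index from each side, and so all of $I(c)$. This would give $27$ agreements. So assume that at most $26$ indices follow $I(c)$; the other case is symmetric. Since $c$ is mixed for $k$, the first element $s$ of $I(c)$ is $k$ or $k+1$. The ends of $I(v)$ are within $4$ of those of $I(c)$. The interval $I(w)$ differs from $[0,s-1]$ in at most $52$ elements, so its ends are within $52$ of $0$ and $s-1$. As $k$ is central in gap $j$, it follows that $c,v\in R_j$ and $w\in L_j$.
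\end{proof}

We now tie the edges $e_j$ together. This is where we use that $a$ is at the end of the sequence of rooms.

\begin{lemma}
\label{lem:spine}
There is an edge $g$ of $S$, not incident to $a$, that straddles gap $\beta$ in every copy and has the following properties.
\begin{enumerate}[(i)]
\item If $5\le j\le145$ and $|j-\beta|\ge5$, then $e_j$ and $g$ pass a common door on $\mu_{j-2}$ or on $\mu_{j+1}$.
\item For some $\mu\in\{\mu_{151},\mu_{152}\}$ and some $k\in\{\beta-3,\beta+2\}$, the edges $e_{152}$ and $g$ pass a common door on $\mu$ and a common door on $\mu_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The doors on major fences, called \emph{major doors}, cut the sequence of rooms into \emph{halls}, numbered from $0$. Each hall lies in one cell of the arrangement of major fences. Let $H(v)$ be the hall of $v$. An edge passes at most $154$ major doors, so $H(b)\le154$. The edge $e_j$ passes exactly $154$, say from hall $x_j\ge0$ to hall $x_j+154$, and $H(c_j)=H(v_j)$ is one of these two halls.

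Let $\kappa$ be the colour of $b$, and let $j\ne\beta$. No point of $L_j\cup R_j$ is mixed for $\kappa$, so neither end of $e_j$ is in hall $H(b)$. In particular $x_j+154>H(b)$. If $x_j<H(b)$, put $g_j=e_j$ and $y_j=x_j+154$. Otherwise put $g_j=bc_j$ and $y_j=H(c_j)$. In both cases $y_j>H(b)$, the hall $y_j$ contains an end of $e_j$, and $g_j$ runs through the room of $b$ up to hall $y_j$. Let $g$ be an edge $g_j$ with $y_j$ maximal. Starting from the room of $b$, it visits all the halls $y_j$, $j\ne\beta$.

Let $U_j\in\{L_j,R_j\}$ be the cell containing hall $y_j$. The fences $f_{\kappa-1},f_\kappa,f_{\kappa+1}$ all pass above $R_j$ for $j<\beta$ and above $L_j$ for $j>\beta$. They all pass below $L_j$ for $j<\beta$ and below $R_j$ for $j>\beta$. A segment starting at a point mixed for $\kappa$ cannot visit cells of both kinds, as it would cross one of these fences twice. Hence $g$ straddles gap $\beta$.

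By Lemma~\ref{lem:cells}, if $j$ and $j+1$ both differ from $\beta$, then the halls $y_j$ and $y_{j+1}$ are adjacent, and $g$ passes between them through a door on $\mu_j$. In (i), therefore, $y_{j-2},\dots,y_{j+2}$ are consecutive halls. The edge $e_j$ starts in the middle one and passes $154$ major doors in one direction, which proves (i).

Similarly, $e_{152}$ leaves hall $y_{152}$ through the door of $g$ on $\mu_{151}$ or on $\mu_{152}$. It then passes all major doors of $g$ on that side, since $g$ has at most $154$ of them. In the first case these include the door on $\mu_{\beta+2}$. In the second case, note that $\mu_{152}$ separates $U_{152}$ from $U_j$ for every $j<\beta$. So the halls $y_{\beta-3}$ and $y_{\beta-2}$ are on that side, and $e_{152}$ passes the door on $\mu_{\beta-3}$ between them.
\end{proof}

\paragraph{Stage 3}
We can now build the rings.

\begin{proposition}
\label{prop:rings}
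There are $150$ rings with pairwise disjoint annuli and with the same signature, whose segments are edges of the block having an end of depth at least four. Each of the annuli contains a point $F$ joined to $a$ by a polygonal path $F,v,c,b,a$ along edges of the block, possibly with $v=c$. Here $v$ and $c$ are in sector $\gamma$, the vertex $b$ is in sector $\beta$, and $|F|\le|v|$.
\end{proposition}

\begin{proof}
Take $g,\mu,k$ from Lemma~\ref{lem:spine}, and put $Z=\mu_k\cap\mu$. Let $P_i$ and $Q_i$ be the crossings of $g^i$ with $\mu_k$ and $\mu$, and put $\lambda_i=|ZQ_i|$. No door contains $Z$, and the segments $P_iQ_i$ are disjoint. So, after reversing the numbering of the copies if necessary, both $|ZP_i|$ and $\lambda_i$ increase with $i$. By Lemma~\ref{lem:clear}, $\lambda_1\ge\eta^3D$.

Let $e_{152}^{i+1}$ cross $\mu_k$ at $P$ and $\mu$ at $Q$. By~\eqref{eq:door} and~\eqref{eq:fat},
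\[
|ZP|\ge|ZP_i|\ge\eta\lambda_i\qquad\text{and}\qquad|ZQ|\le\lambda_{i+2}.
\]
The directions of $PQ$ and $\mu$ are both in gap $152$. So in the triangle $ZPQ$ the angle at $Q$ has sine at most $\eta^{50}$, while the angle at $P$ has sine at least $\eta$. The law of sines yields
\begin{equation}
\label{eq:growth}
\lambda_{i+2}\ge\eta^{-48}\lambda_i .
\end{equation}

For $i\ge3$ we now have $\lambda_i\ge\eta^{-45}D$. By~\eqref{eq:core}, both $\delta$ and $|Z|$ are at most $\eta^{43}\lambda_i$. Thus $\lambda_i/2\le|Q_i|\le2\lambda_i$, and~\eqref{eq:meet} applied to $g^i$ and $\mu$ gives $\eta^2\lambda_i\le\|g^i\|\le2\lambda_i$.

Let $j\in W\cup\{\gamma\}$, and let $\mu'\in\{\mu_{j-2},\mu_{j+1}\}$ carry a door common to $e_j$ and $g$. The line $\mu'$ is separated from both edges, and $\|\mu'\|\le\delta$. By~\eqref{eq:meet}, for $i\ge3$ the crossing of $g^i$ with $\mu'$ is at distance between $\eta^2\lambda_i$ and $3\lambda_i/\eta$ from $O$. For $4\le i<N$, the crossing $p$ of $e_j^i$ with $\mu'$ lies between those of $g^{i-1}$ and $g^{i+1}$, by~\eqref{eq:door}. The door does not contain the point $\mu_0\cap\mu'$, which is within $\delta$ of $O$. Hence $\eta^2\lambda_{i-1}-2\delta\le|p|\le3\lambda_{i+1}/\eta$. Applying~\eqref{eq:meet} once more, we obtain
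\[
\eta^4\lambda_{i-1}\le\|e_j^i\|\le\eta^{-2}\lambda_{i+1}.
\]

So the edges $e_j^i$, $j\in W$, form a ring with $r_1=\eta^{14}\lambda_{i-1}$ and $r_2=\eta^{-12}\lambda_{i+1}$. By~\eqref{eq:growth}, the annuli for $i=4,8,\dots,N-4$ are pairwise disjoint. There are only $2^{15}$ signatures, so $150$ of these rings have the same one.

Finally, let $F$ be the point nearest to $O$ on the line of $e_\gamma^i$. It lies in the $i$-th annulus. Since $OF$ is perpendicular to a direction in gap $\gamma$, the point $F$ is not in sector $\gamma$, by~\eqref{eq:sector}. So $F\in e_\gamma^i$ by Lemma~\ref{lem:cells}, and the path $F,v_\gamma^i,c_\gamma^i,b^i,a$ is as required.
\end{proof}

\paragraph{Stage 4}
Apply Proposition~\ref{prop:rings} to all fifteen blocks. In each block, sort the rings by radius and divide them into fifteen groups of ten consecutive rings. The smallest annulus containing a group is a \emph{band}.

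We can choose one band for each block so that the chosen bands are pairwise disjoint. Indeed, repeatedly take a remaining band of least outer radius, and discard the other bands of its block and all bands that meet it. In each step, every other block loses at most one band. The chosen bands order the blocks from the inside to the outside. In each of them fix a point $F$ as in Proposition~\ref{prop:rings}.

Suppose that a block $B$ is between blocks $B'$ and $B''$ in this order. Consider the path in the drawing between the points $F$ of $B'$ and $B''$. It has at most nine interior vertices, so one of the ten annuli in the band of $B$ contains no vertex of it. Some segment of the path therefore has one end inside this annulus and the other end outside it. The outer end is not a point $F$, because $|F|\le|v|$. The edges of the path are remote from the segments of the ring, and so they avoid them. By Lemma~\ref{lem:ring},
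\begin{equation}
\label{eq:pass}
\text{the signature of $B$ admits the sector assigned to some interior vertex of the path.}
\end{equation}
Here the sectors assigned to $\rho$ and $a$ are $\xi(\rho)$ and $\xi(a)$, and those assigned to the vertices taken from an $\ell$-th block are $\beta_\ell$ and $\gamma_\ell$.

Fix a child $a$ of the root. Let $B_1,\dots,B_5$ be its blocks from the inside to the outside, and put $B(a)=B_3$. Apply~\eqref{eq:pass} to $B(a)$ twice, with the path from $B_1$ to $B_5$ and with the path from $B_2$ to $B_4$. The only sector assigned to vertices of both paths is $\xi(a)$. A signature admits at most one sector, so the signature of $B(a)$ admits $\xi(a)$.

Now name the three children of the root $a',a,a''$ so that $B(a)$ is between $B(a')$ and $B(a'')$. No vertex of the path from $B(a')$ to $B(a'')$ is assigned the sector $\xi(a)$. By~\eqref{eq:pass}, the signature of $B(a)$ admits a second sector. This contradiction proves Theorem~\ref{thm:remote}. \qed

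\section{Embeddability of trees of radius four}

We use the familiar device of placing the vertices at rapidly decreasing distances from a point. The point of the construction is the order in which they are placed.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Fix a bijection between the vertices and the lines. Shrinking the plane towards the origin brings each line arbitrarily close to its translate through the origin, and an embedding survives a small motion of its vertices. So we may assume that all the lines pass through the origin. It suffices to make non-adjacent edges disjoint, because a further small motion then makes no three vertices collinear.

Root $T$ at an end of the given path. First we choose for each vertex one of the two rays of its line. For a vertex $\rho$ of the path the choice is arbitrary. Consider the subtree hanging from $\rho$ off the path, and denote its vertices at distance $1,2,3,4$ from $\rho$ by $a,b,c,d$. Measure angles $\theta$ counterclockwise from the ray of $\rho$. For the vertices $a$ and $b$, choose the ray with $\theta\in(0,\pi)$. For the descendants of a vertex $b$, choose the ray with $\theta\in(\theta(b),\theta(b)+\pi)$. The \emph{cone} of an edge is the convex cone spanned by the rays of its ends. For an edge of this subtree, it consists of the angles between those of the two ends.

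Next we list the vertices. Go along the path, and list each vertex $\rho$ followed by its hanging subtree. In that subtree, treat the vertices $a$ one after another, as follows.
\begin{enumerate}[(1)]
\item List $a$.
\item List the children $b$ of $a$ by decreasing $|\theta(b)-\theta(a)|$.
\item Go through these children $b$ again, by decreasing $\theta(b)$. For each of them list its children $c$, each followed immediately by its own children.
\end{enumerate}
Every vertex comes after its parent. We claim the following.
\begin{quote}
$(*)$ Let $v$ have parent $u$, and let $u'\ne u$ come before $v$ and have a child after $v$. Then the ray of $u'$ is not in the cone of $uv$.
\end{quote}

If $v$ is on the path or is a vertex $a$, there is no such $u'$. If $v$ is a child $b$ of $a$, then $u'$ is $\rho$ or an earlier child $b'$ of $a$. The cone lies in $(0,\pi)$, and $b'$ is at least as far in angle from $a$ as $b$ is, so $(*)$ holds. If $v$ is a descendant of $b$, then $u'$ is $\rho$, or $b$, or a sibling $b'$ of $b$ with $0<\theta(b')<\theta(b)$. The cone lies in $[\theta(b),\theta(b)+\pi)\subset(0,2\pi)$, and it contains the ray of $b$ only if $u=b$. This proves $(*)$.

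Place the $i$-th vertex on its ray at distance $\varepsilon^i$ from the origin. There is a constant $\alpha>0$, depending only on the directions of the lines, with the following property. If $v$ is the $i$-th vertex and $u$ is its parent, then $uv$ is at distance at least $\alpha\varepsilon^i$ from the origin and from every chosen ray outside its cone. Take $\varepsilon<\min(\alpha,1)$.

Let $u'v'$ be an edge not adjacent to $uv$, where $u'$ is the parent of $v'$ and $v'$ comes after $v$. If $u'$ also comes after $v$, then $u'v'$ is within distance $\varepsilon^{i+1}$ of the origin. Otherwise $u'v'$ is within distance $\varepsilon^{i+1}$ of the ray of $u'$, which is outside the cone of $uv$ by $(*)$. In both cases the two edges are disjoint.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:positive} determine the radius and the diameter up to which universal line sets for trees exist. They say little about the least possible $n_0$. Our proof uses Ramsey's theorem several times and gives a huge value, so the problem from~\cite{FN} of finding a realistic one remains open. We also do not know whether the exponent $6/5$ in Theorem~\ref{thm:crossings} is optimal. Since Lemmas~\ref{lem:twosided} and~\ref{lem:long} rely on large degrees, it would be interesting to decide whether arbitrarily large sets of lines can be universal for trees of maximum degree three.

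Finally, the analogue of Theorem~\ref{thm:main} for polynomial curves, also raised in~\cite{FN}, needs some non-degeneracy assumption. Every tree has an embedding with its vertices on a parabola, so $n$ sufficiently close translates of one parabola support all trees on $n$ vertices.

\end{document}
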